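# Coordinating Multiple Intelligent Reflecting Surfaces to Within a Constant Gap of Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract**—Choosing the phase shifts of several intelligent reflecting surfaces (IRSs) is a nonconvex problem even when every channel is known. Existing methods either stop at a local optimum or assume line-of-sight structure. This paper gives a global guarantee for arbitrary link matrices. Consider a multiple-input multiple-output (MIMO) link with $M$ streams, aided by $L$ IRSs of $N$ elements each, in which the direct path and all shorter reflected paths may be present. We give an algorithm that achieves the capacity to within $O(ML^2\log(2ML))$ bits and runs in polynomial time for every fixed $L$. The gap does not depend on $N$, the signal-to-noise ratio (SNR), the channels, or the size of the larger antenna array, and it holds with one-bit phase shifters. For single antennas, a simpler algorithm loses at most 9.1 dB per IRS, plus the usual quantization loss. Conversely, achieving a gap of $0.69M\lfloor L/2\rfloor$ bits is NP-hard. The main tool is a dimension-free comparison between the structured singular value and its convex upper bound, for matrices that are block triangular up to low rank.

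## I. Introduction

An intelligent reflecting surface (IRS) is an array of passive reflecting elements (REs) with adjustable phase shifts. When several IRSs are deployed, a signal can be reflected by more than one of them, and their gains can multiply. The end-to-end channel is then a polynomial of degree $L$ in the reflection coefficients, which makes it hard to optimize.

Our starting point is the work of Xu *et al.* [1], who identify two obstacles: acquiring the channels, and choosing the phase shifts once the channels are known. They address the first by blind beamforming, which is developed further in [2], [3]. For a single-antenna link they prove an SNR boost of $\Theta(N^{2L})$. Their proof assumes that the $L$-hop channel has rank one, that the phase resolution grows with $L$, and that the shorter paths are weak.

For general channels the second obstacle has remained, even with full channel state information (CSI). Alternating optimization is the standard method for the MIMO capacity of one IRS [4] and for two cooperating IRSs [5], and it offers only local guarantees. The scaling laws and routing methods in [6], [7] assume line-of-sight (LoS) links. Stacked metasurfaces [8] pose the same problem and are also configured by local search. Computable upper bounds for single-antenna channels are given in [9], where their tightness is assessed numerically. Closed-form solutions are ruled out in [10].

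We therefore ask for a configuration that is provably within a constant number of bits of the best one, in the spirit of constant-gap results for relay networks [11]. For two IRSs and single antennas, this follows from Grothendieck's inequality [12]–[14]. We know of no earlier polynomial-time guarantee independent of $N$ for general channels with three IRSs, or with two IRSs and several streams.

Several of our tools come from elsewhere. Applying Grothendieck's inequality link by link is close to Krivine's lattice form of that inequality [15]. Our search for improving cycles is modelled on the determinant maximization of Brown *et al.* [16]. There a cycle exchanges a few vectors, whereas here it must move many REs coherently. Our stopping test is Doyle's scaling bound on the structured singular value [17]. For general matrices that bound can be loose by an arbitrarily large factor [18]. We prove that its looseness is independent of the dimension for the matrices arising here.

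The contributions are as follows.

1. For single antennas, we obtain a fraction $8^{-L}$ of the optimal SNR, up to quantization, for all link matrices (Theorem 1).
2. For MIMO, we achieve the capacity to within $O(ML^2\log(2ML))$ bits (Theorem 2). This is the main result.
3. We show that a gap of order $ML$ is unavoidable in polynomial time under the usual complexity assumption (Theorem 3).

Section II gives the model. Section III treats single antennas, Section IV the general case, and Section V the hardness result. Section VI concludes.

For a vector or matrix, $|\cdot|$ and inequalities are entrywise, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $\rho$ for the spectral radius, $\circ$ for the entrywise product, and $\log$ for $\log_2$. Inner products are linear in the first argument. We put $\operatorname{sgn}u=u/\|u\|$, with $\operatorname{sgn}0=0$. The matrices $Z,W,Y$ are diagonal, with diagonals $z,w,y$. Running times are expected times in exact arithmetic, and eigenvalue problems and convex programs of polynomial size count as polynomial time.

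**Table I. Main Variables**

| Symbol | Definition |
|---|---|
| $L$, $N$ | number of IRSs, number of REs per IRS |
| $M$ | the smaller of the antenna numbers $M_t$, $M_r$ |
| $K_\ell$ | number of phase choices at IRS $\ell$ |
| $z$ | vector of all reflection coefficients |
| $H(z)$, $R(z)$ | end-to-end channel and its rate |
| $\Pi_\ell$, $\Pi_{\ge\ell}$ | projections onto layer $\ell$, and onto layers $\ell$ and above |

## II. System Model

A signal may visit any subset of the IRSs, in increasing order of their indices. Each cascaded coefficient is the product of the link gains along its path, as in the simulations of [1]. Summing over all paths gives
$$H(z)=D+GZ(I-SZ)^{-1}F. \tag{1}$$
Here $D$ is the direct channel, $F$ links the transmitter to the REs, and $G$ links the REs to the receiver. The matrix $S$ holds the links between IRSs. It is strictly block lower triangular, with one block row, or *layer*, per IRS. Apart from this, the four matrices are arbitrary and known.

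We absorb the transmit and noise powers into $H$. The rate of a configuration and the capacity are, as in [4],
$$R(z)=\max_{Q\succeq0,\ \operatorname{tr}Q\le1}\log\det\big(I+H(z)QH(z)^*\big),\qquad C^\star=\max_{\|z\|_\infty\le1}R(z).$$
The benchmark $C^\star$ allows continuous phases and amplitudes. Our algorithms output *feasible* configurations, in which each coefficient of IRS $\ell$ is a $K_\ell$th root of unity, for given $K_\ell\ge2$.

We always have $Q\preceq I$, and we may spread the power evenly over $M$ modes. Hence
$$\log\det(I+HH^*)-M\log M\le R\le\log\det(I+HH^*). \tag{2}$$

## III. Single-Antenna Case

### A. Rounding a Single Link

Call $\Gamma$ a *cross-Gram matrix* if $\Gamma_{ii'}=\langle u_{i'},v_i\rangle$ for some vectors of norm at most one.

**Lemma 1 (Grothendieck–Haagerup).** *Given a complex matrix $C$, one can find in polynomial time vectors $\phi,\psi$ with unit-modulus entries such that, for every cross-Gram matrix $\Gamma$,*
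$$\Big|\sum C_{ii'}\phi_i\psi_{i'}\Big|\ge\frac1{\sqrt2}\Big|\sum C_{ii'}\Gamma_{ii'}\Big|.$$

This is Haagerup's bound $1.405<\sqrt2$ [12], [13], made algorithmic as in [14]. One maximizes over $\Gamma$ by semidefinite programming and repeats Haagerup's Gaussian rounding until it succeeds.

We use the lemma in the following form. If a scalar depends linearly on $A\circ\Gamma$, then we can replace $A\circ\Gamma$ by $\operatorname{diag}(\phi)A\operatorname{diag}(\psi)$ while losing at most a factor $\sqrt2$ in modulus.

### B. Beamforming for $L$ IRSs

Let $M_t=M_r=1$. A *route* is a subset $\mathcal R$ of the IRSs. If it has $m\ge1$ members, its contribution to $H$ has the form
$$h_{\mathcal R}=b^TZ_mA_{m-1}\cdots A_1Z_1a.$$
Define $V_{\mathcal R}\ge0$ by the semidefinite program
$$V_{\mathcal R}^2=\max\ b^TP_m\bar b\quad\text{s.t.}\quad P_t\succeq0,\quad (P_1)_{ii}\le|a_i|^2,\quad (P_{t+1})_{ii}\le(A_tP_tA_t^*)_{ii}, \tag{3}$$
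and put $V_\emptyset=|D|$. The algorithm selects the route with the largest $V_{\mathcal R}$ and rounds its solution one link at a time.

**Theorem 1.** *Let $s_\ell=(K_\ell/\pi)\sin(\pi/K_\ell)$. In time $2^L\operatorname{poly}(N,L)$ one can find a feasible $\hat z$ with*
$$|H(\hat z)|^2\ge8^{-L}\prod_{\ell=1}^Ls_\ell^2\cdot\max_{\|z\|_\infty\le1}|H(z)|^2 .$$
*If only the $L$-hop route is present, $8^{-L}$ can be replaced by $2^{-(L-1)}$.*

*Proof.* The outer products of the signals leaving the IRSs are feasible for (3). Thus $|h_{\mathcal R}|\le V_{\mathcal R}$, and the selected route has $V_{\mathcal R}\ge2^{-L}\max|H|$. If that route is empty, only the last paragraph of the proof is needed.

Factor an optimal solution as $P_t=\Psi_t\Psi_t^*$. Let $\psi_{t,i}$ be the rows of $\Psi_t$, and let $x_t$ be the vector of their norms. Let $y_i$ be the rows of $A_t\Psi_t$. By (3), $x_{t+1,i}=c_i\|y_i\|$ with $c_i\in[0,1]$. The cross-Gram matrix
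$$(\Gamma_t)_{ii'}=c_i\langle\operatorname{sgn}\psi_{t,i'},\operatorname{sgn}y_i\rangle$$
therefore satisfies $(A_t\circ\Gamma_t)x_t=x_{t+1}$.

Also $x_1=Z'a$ and $V_{\mathcal R}=\|b^T\Psi_m\|=b^TZ''x_m$ for some diagonal contractions $Z',Z''$. Hence
$$V_{\mathcal R}=b^TZ''(A_{m-1}\circ\Gamma_{m-1})\cdots(A_1\circ\Gamma_1)Z'a .$$
Apply Lemma 1 to each link in turn and merge adjacent diagonal factors. This gives $z$ with $\|z\|_\infty\le1$ and $|h_{\mathcal R}(z)|\ge2^{-(m-1)/2}V_{\mathcal R}$.

Next we quantize one IRS at a time. As a function of the coefficients $x$ of IRS $\ell$, we have $h_{\mathcal R}=c^Tx$ for some vector $c$. Let $x_i$ be the feasible value nearest to $e^{j\varphi}\bar c_i/|c_i|$. The average of $e^{-j\varphi}c^Tx$ over $\varphi$ is $s_\ell\|c\|_1$. Up to a common rotation at most $N$ vectors $x$ occur, so we can find one that loses at most a factor $s_\ell$. IRSs outside the route are set arbitrarily.

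Finally, multiply all coefficients of IRS $\ell$ by a common $K_\ell$th root of unity $\omega_\ell$. Then $H$ is affine in each $\omega_\ell$, and the coefficient of $\prod_{\ell\in\mathcal R}\omega_\ell$ is $h_{\mathcal R}$. The mean of $|\alpha+\beta\omega_\ell|^2$ over $\omega_\ell$ is $|\alpha|^2+|\beta|^2$. We can therefore fix the $\omega_\ell$ one at a time without decreasing the modulus of the coefficient of the remaining product. At the end, $|H|\ge|h_{\mathcal R}|$. ∎

### C. Comments on Theorem 1

In terms of rate, Theorem 1 loses at most $4.4L$ bits. Under the rank-one condition of [1] it gives an SNR of order at least $N^{2L}$, with no condition on the phase resolution or on the shorter paths. For any other sequence of channels it attains the optimal order in $N$, whatever that order is. Unlike [1], it uses CSI.

**Example 1 (Why is alternating optimization not enough?).** Take a two-hop route with $a=b=\mathbf 1$ and $A_1=\epsilon\mathbf 1\mathbf 1^T+vv^T$, where $v\in\{\pm1\}^N$ is orthogonal to $\mathbf 1$. With all phase shifts zero, each IRS is optimal given the other, and $|H|=\epsilon N^2$. Setting both IRSs to $v$ gives $N^2$.

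**Example 2 (Why does MIMO need a new argument?).** Suppose that only a two-hop route exists and that the link between the IRSs has rank one. Then every $H(z)$ has rank at most one, although an average of such matrices can have full rank. A relaxation that averages configurations can thus overestimate the capacity by an unbounded amount.

## IV. General MIMO Case

### A. Reduction to a Determinant

Transposing (1) and reversing the order of the IRSs preserves the model and the value of $\det(I+HH^*)$. By (2), we may therefore assume $M=M_r\le M_t$.

Take a 4-wise independent family of $q=O(M_t^2)$ sign vectors in $\{\pm1\}^{M_t+M}$ [19]. Let $\Omega$ have these vectors, divided by $q$, as its columns. For a uniformly chosen member $\varepsilon$ and any complex $v$,
$$\mathbb E|\langle v,\varepsilon\rangle|^2=\|v\|^2,\qquad \mathbb E|\langle v,\varepsilon\rangle|^4\le3\|v\|^4.$$
Hölder's inequality gives $\|v\|/\sqrt3\le\|\Omega^*v\|_1\le\|v\|$. By duality, $\Omega$ maps the unit polydisc onto a set lying between the balls of radii $1/\sqrt3$ and $1$.

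Let $\Xi$ be a $q\times M$ matrix with entries in the unit disc. Put $w=(z,\Xi)$ and
$$\tilde H(w)=[\,H(z)\ \ I\,]\,\Omega\,\Xi,\qquad p(w)=\det\tilde H(w).$$
Then
$$3^{-M}\det(I+HH^*)\le\max_\Xi|p(z,\Xi)|^2\le\det(I+HH^*). \tag{4}$$
The upper bound follows from the Cauchy–Binet, Cauchy–Schwarz and Hadamard inequalities. For the lower bound, let the columns of $\sqrt3\,\Omega\Xi$ be an orthonormal basis of the range of $[H\ I]^*$.

Regard $\Xi_{sc}$ as the coefficient of a virtual RE that hears input $c$ and emits along column $s$ of $\Omega$. Placing these REs in a new first layer puts $\tilde H$ in the form (1), with matrices $\tilde F,\tilde G,\tilde S$ and $L+1$ layers. In particular, $p$ has degree at most $\Delta=M(L+1)$.

Solving the linear equations of the network around a point $w$ gives, for $U=\operatorname{diag}(u)$,
$$\tilde H(w+u)=\tilde H(w)+G_wU(I-S_wU)^{-1}F_w,$$
where
$$S_w=(I-\tilde SW)^{-1}\tilde S,\quad F_w=(I-\tilde SW)^{-1}\tilde F,\quad G_w=\tilde G(I-W\tilde S)^{-1}.$$
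The matrix $S_w$ is strictly block lower triangular, so $\det(I-S_wU)=1$. If $p(w)\ne0$, it follows that
$$p(w+u)=p(w)\det(I-B_wU),\qquad B_w=S_w-F_w\tilde H(w)^{-1}G_w. \tag{5}$$
This also shows that $p$ is affine in each variable.

### B. Algorithm and Guarantee

Call a layered square matrix $B$ *$k$-thin* if $\operatorname{rank}(\Pi_\ell B\Pi_{\ge\ell})\le k$ for every $\ell$. Its blocks below the diagonal are unrestricted. By (5), $B_w$ is $M$-thin. Call $z$ a *root* of $B$ if $\det(I-BZ)=0$.

The next lemma is the core of the paper.

**Lemma 2.** *There is an explicit $\gamma=\gamma(k,L)=(2kL)^{O(L)}$ with the following property. Given a $k$-thin $n\times n$ matrix $B$ with $L$ layers and a number $\Lambda>0$, one can compute in time $(2nkL)^{O(L)}$ either*

1. *a positive diagonal matrix $E$ with $\|EBE^{-1}\|<\Lambda$, or*
2. *a root $z$ of $B$ with $\|z\|_\infty\le\gamma/\Lambda$.*

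*Proof.* See Appendix A. ∎

The first outcome excludes all roots with $\|z\|_\infty\le1/\Lambda$, because diagonal matrices commute. Thus the structured singular value of a thin matrix is within a factor $\gamma$ of its scaling bound, however large $n$ is.

**Algorithm 1: Beamforming for a MIMO System with $L$ IRSs**

1. Set $\Lambda=25\Delta\,\gamma(M,L+1)$. Draw the entries of $w$ independently and uniformly from the unit circle.
2. Apply Lemma 2 to $B_w$. If it returns a scaling $E$, go to step 4.
3. Otherwise it returns a root $u$. Choose $w'=w+tu$ with $|t|=25$ to maximize $|p|$ within a factor 2. Then choose $sw'$ with $|s|=\Delta/(\Delta+1)$ to maximize $|p|$ within a factor 2. Set $w=sw'$ and go to step 2.
4. Write $w=(x+jy,\Xi)$ with $x,y$ real. Choose $z=sx+ty$ to maximize $|p(z,\Xi)|$, where $s$ and $t$ each range over $\Delta+1$ equally spaced points spanning $[-\frac14,\frac14]$.
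5. Move each entry of $z$ in turn to the feasible value that maximizes $|p(z,\Xi)|$. Output the result $\hat z$.

**Theorem 2.** *For all channels of the form (1) and all $K_\ell\ge2$, Algorithm 1 outputs a feasible $\hat z$ with*
$$R(\hat z)\ge C^\star-cML^2\log(2ML),$$
*where $c$ is an absolute constant. Its running time is $\big(L(N+M_t+M_r)\big)^{O(L)}$.*

We need three facts about a polynomial $f$ of degree at most $d$ in one variable. Let $\zeta$ be uniform on the unit circle.

- **P1.** For every $x$, $\ \ln|f(x)|\le\mathbb E\ln|f(\zeta)|+d\ln(1+|x|)$.
- **P2.** If $f$ has no zero in $|t|<r$, then $|f(1)/f(0)-1|\le(1+1/r)^d-1$.
- **P3.** On a circle centered at zero, the best of $7d$ equally spaced points attains at least half the maximum of $|f|$.

P1 and P2 follow by factoring $f$. For P1, use $\mathbb E\ln|\zeta-a|=\ln\max(1,|a|)$ and $|x-a|\le(1+|x|)\max(1,|a|)$. P3 follows from Bernstein's inequality, and it makes step 3 a finite search.

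*Proof of Theorem 2.* Let $p^\star$ be the maximum of $|p|$ on the unit polydisc. It is positive by (4).

*Each pass through step 3 doubles $|p|$.* By (5), $f(t)=p(w+tu)$ vanishes at $t=1$. The maximum principle for $f(t)/(t-1)$ gives $\max_{|t|=25}|f|\ge24|f(0)|$. So $|p(w')|\ge12|p(w)|$.

Since $\|u\|_\infty\le1/(25\Delta)$, we have $\|w'\|_\infty\le1+1/\Delta$. Hence $sw'$ lies in the unit polydisc. The maximum principle for the polynomial $t^\Delta p(w'/t)$ gives
$$\max_{|s|=\Delta/(\Delta+1)}|p(sw')|\ge(1+1/\Delta)^{-\Delta}|p(w')|\ge|p(w')|/e .$$
The new value is therefore at least $12/(2e)>2$ times the old one.

*The search ends quickly.* Let $n$ be the number of entries of $w$. Apply P1 with $d=1$ to each variable. At the initial point this gives $\mathbb E\log|p(w)|\ge\log p^\star-n$. So $p(w)\ne0$ almost surely, and the expected number of passes is at most $n$. Together with Lemma 2, this proves the time bound.

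*The final point is globally near-optimal.* On reaching step 4, (5) shows that $p$ has no zero within $\ell_\infty$-distance $1/\Lambda$ of $w$. Let $w^\star$ attain $p^\star$. Then $t\mapsto p(w+t(w^\star-w))$ has no zero in $|t|<1/(2\Lambda)$. By P2,
$$p^\star\le(1+2\Lambda)^\Delta|p(w)|.$$

*Quantization costs little.* Consider Lagrange interpolation on the nodes of step 4, whose spacing is $1/(2\Delta)$. At a point of the unit disc, the moduli of the basis polynomials sum to at most
$$\sum_{i=0}^\Delta\frac{(5/4)^\Delta(2\Delta)^\Delta}{i!\,(\Delta-i)!}=\frac{(5\Delta)^\Delta}{\Delta!}\le14^\Delta .$$
Interpolating $p(sx+ty,\Xi)$ at $(s,t)=(1,j)$ shows that step 4 loses at most a factor $14^{2\Delta}$.

The entries of $z$ now lie in $[-\frac12,\frac12]$. This interval is contained in the convex hull of the $K$th roots of unity for every $K\ge2$. Since $|p|$ is convex in each variable separately, step 5 loses nothing.

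Combining these estimates with (2) and (4) gives
$$C^\star-R(\hat z)\le2\Delta\log(1+2\Lambda)+4\Delta\log14+M\log(3M).$$
Finally, $\Delta\le2ML$ and $\log\Lambda=O(L\log(2ML))$. ∎

**Remark 1 (Certificate).** The matrix $E$ from the last pass certifies the upper bound on $C^\star$. Checking it requires one spectral norm computation.

**Remark 2 (Size of the constant).** We have not optimized $c$, and it is large. Theorem 2 determines how close one can come to capacity as $N$ and the SNR grow. For small arrays its numerical bound is weak.

## V. Hardness of Approximation

Briët, Regev and Saket [20, Theorem 1.3 and the preceding discussion] prove the following. For every $\kappa>\pi/4$, it is NP-hard to approximate
$$\operatorname{OPT}(A)=\max_{\|x\|_\infty,\|y\|_\infty\le1}|y^TAx|$$
within a factor $\kappa$, where $A$ and the variables are complex.

**Theorem 3.** *Fix $M\ge1$, $L\ge2$ and $0<\eta<2\log(4/\pi)\approx0.697$. It is NP-hard to find $z$ with $\|z\|_\infty\le1$ and $R(z)\ge C^\star-\eta M\lfloor L/2\rfloor$.*

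*Proof.* Normalize $\max|A_{ii'}|=1$, so that $\operatorname{OPT}(A)\ge1$, and put $r=\lfloor L/2\rfloor$. Join IRS $2t-1$ to IRS $2t$ by $A$, for $t=1,\dots,r$. Use all-ones matrices for the other consecutive links, and no other links. If $L$ is odd, give the last IRS one active RE.

With a transmit amplitude $\tau$, the gain is $\tau\prod_ty_t^TAx_t$, times that last coefficient if it is present. Place $M$ such systems in parallel, on disjoint REs and antennas. Then
$$C^\star\ge M\log\big(1+\tau^2\operatorname{OPT}(A)^{2r}/M\big).$$

Choose $\kappa>\pi/4$ with $2\log(1/\kappa)>\eta$. If every pair $(x_t,y_t)$ in a configuration has $|y_t^TAx_t|\le\kappa\operatorname{OPT}(A)$, then concavity of the logarithm gives
$$R\le M\log\big(1+\tau^2(\kappa\operatorname{OPT}(A))^{2r}/M\big).$$
For a sufficiently large constant $\tau$, the two bounds differ by more than $\eta Mr$. Any configuration meeting the stated gap therefore contains a pair that approximates $\operatorname{OPT}(A)$ within $\kappa$. ∎

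Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the linear dependence on $L$ in Theorem 1 is thus optimal. Likewise, for each fixed $L\ge2$, the dependence on $M$ in Theorem 2 is optimal up to a logarithm.

## VI. Conclusion

The capacity of a multi-IRS MIMO channel can be achieved to within a gap that depends only on the numbers of streams and IRSs. No assumption on the rank, strength or distribution of the links is needed, and one-bit phase shifters suffice.

The algorithms require the link matrices and a fixed order of reflection, so they complement blind beamforming and do not replace it. A factor $O(L\log(2ML))$ remains between Theorems 2 and 3. We also do not know whether the gap of Theorem 2 can be achieved in time polynomial in $L$.

## Appendix A: Proof of Lemma 2

A *loop* of $B$ is a cyclic sequence of nonzero vectors $u_1,\dots,u_m$, each supported on a single layer, such that $|u_{t+1}|\le|Bu_t|$ for all $t$, with $u_{m+1}=u_1$. A loop may use different coefficients on different visits to the same RE. A root must use the same ones. We first find a loop and then convert it into a root.

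We use two elementary facts.

- **Degree.** If $B$ is $k$-thin with $L$ layers, then $\det(I-BZ)$ has total degree at most $kL^2$. Indeed, $BZ=T+U$ with $T^L=0$ and $\operatorname{rank}U\le kL$. So $(BZ)^L$ has rank at most $kL^2$, and $BZ$ has at most that many nonzero eigenvalues.
- **Spanners** [21]. A finite set of vectors contains a basis of its span in which every vector of the set has coordinates of modulus at most 2. Such a basis can be found in polynomial time, by swapping in vectors that double the determinant.

### A. Finding a Loop

**Lemma 3.** *In the setting of Lemma 2, one can find in polynomial time either the scaling $E$, or a loop of $B/\lambda$ of length at most $k^2L^3$, where $\lambda=\Lambda/(3kL)$.*

*Proof.* Maximize the least eigenvalue of $\Lambda^2W-B^*WB$ over diagonal $W\succeq0$ of trace one. If the value is positive, then $W\succ0$ and $E=W^{1/2}$ works. Otherwise, the minimax theorem gives $P=\Psi\Psi^*\ne0$ with $\Lambda^2P_{ii}\le(BPB^*)_{ii}$ for all $i$.

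Let $\psi_i$ be the rows of $\Psi$, put $x_i=\|\psi_i\|$, and let $y_{i,\ell}$ be row $i$ of $B\Pi_\ell\Psi$. By the triangle inequality, $\Lambda x_i=c_i\sum_\ell\|y_{i,\ell}\|$ for some $c_i\in[0,1]$. For $i'$ in layer $\ell$, define
$$A_{ii'}=B_{ii'}\,c_i\langle\operatorname{sgn}\psi_{i'},\operatorname{sgn}y_{i,\ell}\rangle .$$
Then $Ax=\Lambda x$, with $x\neq0$.

Each block of $A$ is the entrywise product of a block of $B$ and a cross-Gram matrix. On or above the block diagonal, the vectors $y_{i,\ell}$ belonging to one block span at most $k$ dimensions. Both factors then have rank at most $k$, so that block of $A$ has rank at most $k^2$. Hence $A$ is $k^2L$-thin, and $\det(I-tA)$ has degree at most $m_0=k^2L^3$.

We claim that $|\operatorname{tr}A^m|>(\Lambda/2)^m$ for some $m\le m_0$. Suppose not. The power series identity
$$\det(I-tA)=\exp\Big(-\sum_{m\ge1}t^m\operatorname{tr}A^m/m\Big)$$
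then bounds the coefficient of $t^i$ by $(\Lambda/2)^i$ for $i\le m_0$. Thus $|\det(I-A/\Lambda)|\ge1-\sum_{i=1}^{m_0}2^{-i}>0$. This contradicts $Ax=\Lambda x$.

Between consecutive factors of $\operatorname{tr}A^m$, insert $I=\sum_\ell\Pi_\ell$ and keep the best term. Doing this one position at a time loses at most $L^m$. Then apply Lemma 1 to each of the $m$ resulting blocks. We obtain diagonal contractions $Z_t$, each supported on one layer $\ell_t$, such that
$$T=Z_1BZ_mB\cdots Z_2B\,\Pi_{\ell_1}\quad\text{satisfies}\quad|\operatorname{tr}T|\ge\big(\Lambda/(3L)\big)^m .$$

A cyclic sequence of layers has a step that does not ascend, so $\operatorname{rank}T\le k$. Hence $T$ has an eigenvalue of modulus at least $|\operatorname{tr}T|/k\ge\lambda^m$. Take a corresponding eigenvector $u_1$, and put $u_{t+1}=Z_{t+1}Bu_t/\lambda$ for $t<m$. These vectors form a loop of $B/\lambda$. ∎

### B. A Single Layer

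The next lemma is a rank-dependent analogue of Rump's dimension-dependent comparison [22].

**Lemma 4.** *If a square matrix $Q$ has rank at most $k$ and $\rho(|Q|)>0$, then one can find in polynomial time a root of $Q$ with $\|z\|_\infty\le3k^7/\rho(|Q|)$.*

*Proof.* Write $Q_{ii'}=g_i^Tr_{i'}$ with $g_i,r_i\in\mathbb C^k$, and put $v_i=r_ig_i^T$. Then
$$\det(I-QZ)=\det\Big(I-\sum_iz_iv_i\Big),\qquad \operatorname{tr}(v_{i_1}\cdots v_{i_m})=Q_{i_1i_2}\cdots Q_{i_mi_1}. \tag{6}$$

The $v_i$ span a space of dimension $d\le k^2$. Give it the norm
$$\|v\|_\diamond=\min\Big\{\|z\|_\infty:\sum_iz_iv_i=v\Big\}.$$
The dual norm of a functional $\varphi$ is $\sum_i|\varphi(v_i)|$. By Auerbach's lemma there is a basis of unit vectors whose coordinate functionals $\varphi_s$ also have norm one. Hence
$$\sum_i\|v_i\|_\diamond\le\sum_s\sum_i|\varphi_s(v_i)|=d.$$

Choose a spanner $v'_1,\dots,v'_d$ among the nonzero $v_i$ normalized in this norm. Each has rank one, say $v'_s=r'_s(g'_s)^T$. Put $Q'_{ss'}=(g'_s)^Tr'_{s'}$, so that (6) also holds for $Q'$.

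We have $v_i=\sum_sc_{is}v'_s$ with $|c_{is}|\le2\|v_i\|_\diamond$, and so $\sum_i|c_{is}|\le2d$. Expanding the traces in (6) gives $\operatorname{tr}|Q|^m\le(2d)^m\operatorname{tr}|Q'|^m$ for every $m$. For a nonnegative matrix $A$, $\rho(A)=\limsup_m(\operatorname{tr}A^m)^{1/m}$. Therefore
$$\rho':=\rho(|Q'|)\ge\rho(|Q|)/(2d).$$

Let $y\ge0$ be a Perron vector of $|Q'|$. Put $x_s=y_s\omega_s$, with the $\omega_s$ independent and uniform in the unit disc. For each $s$, some $\omega_{s'}$ appears in $(Q'x)_s$ with a coefficient of modulus at least $\rho'y_s/d$. Thus $|(Q'x)_s|<\rho'y_s/(d\sqrt{2d})$ has probability at most $1/(2d)$.

With probability at least one half, this happens for no $s$. Then set $z'_s=x_s/(Q'x)_s$, with $z'_s=0$ if $x_s=0$. We get $Z'Q'x=x$, so $z'$ is a root of $Q'$ with $\|z'\|_\infty\le d\sqrt{2d}/\rho'$.

Finally, write $\sum_sz'_sv'_s=\sum_iz_iv_i$ with $\|z\|_\infty\le d\|z'\|_\infty$. By (6), $z$ is a root of $Q$, and $\|z\|_\infty\le2\sqrt2\,d^{7/2}/\rho(|Q|)\le3k^7/\rho(|Q|)$. ∎

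### C. From a Loop to a Root

**Lemma 5.** *Let $B$ be a $k$-thin $n\times n$ matrix with $L$ layers, and suppose that a loop of length at most $m$ is given. Put*
$$h=k+2,\qquad \delta=hL^2,\qquad \beta=135h^8+3\delta^2hm.$$
*Then one can find a root with $\|z\|_\infty\le\beta^L$ in time $(2nmkL)^{O(L)}$.*

*Proof.* We prove the bound $\beta^J$ by induction on the number $J\le L$ of layers. For the induction, we allow the first block row to have rank up to $h$. The later layers must still satisfy $\operatorname{rank}(\Pi_\ell B\Pi_{\ge\ell})\le k$.

If $J=1$, then $x=\sum_t|u_t|$ satisfies $|B|x\ge x$. So $\rho(|B|)\ge1$, and Lemma 4 applies.

Let $J\ge2$ and put $\sigma=\beta^{J-1}$. Partition $B$ so that index 1 denotes the first layer and index 2 denotes all the others. Let $y$ be the coefficients of the other layers, and define
$$q(y)=\det(I-B_{22}Y),\qquad Q(y)=B_{11}+B_{12}Y(I-B_{22}Y)^{-1}B_{21}.$$
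Taking a Schur complement gives
$$\det\big(I-B\operatorname{diag}(z_1,y)\big)=q(y)\det\big(I-Q(y)Z_1\big). \tag{7}$$
For every $y$, the columns of $Q(y)$ lie in the column space of $[B_{11}\ B_{12}]$, which has dimension at most $h$.

For a vector $\xi$ on the first layer and an index $i$ in that layer, form the bordered matrix
$$B^{\xi,i}=\begin{pmatrix}(B_{11}\xi)_i&e_i^TB_{12}\\ B_{21}\xi&B_{22}\end{pmatrix}.$$
Assign its new index, denoted $*$, to the first layer of $B_{22}$. This adds one row and one column to that block row and leaves the later rank conditions unchanged. So $B^{\xi,i}$ has $J-1$ layers and satisfies the induction hypothesis on ranks. Moreover,
$$\det\big(I-B^{\xi,i}\operatorname{diag}(z_*,y)\big)=q(y)\big(1-z_*(Q(y)\xi)_i\big). \tag{8}$$
By (8) and the degree fact, $q$ and all entries of $P(y):=q(y)Q(y)$ are polynomials of degree at most $\delta$.

*Early exit.* Suppose we ever meet a point $y$ with $|q(y)-1|>\frac12$. Since $e^{1/3}-1<\frac12$, P2 shows that $q(ty)=0$ for some $|t|\le3\delta$. We then return the root $(0,ty)$. Every point met below has $\|y\|_\infty\le\delta hm\sigma$, so this root has norm at most $\beta\sigma$. From now on, we may assume $\frac12\le|q|\le\frac32$ at all these points.

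*Step 1: realize each excursion at each RE.* If the loop avoids the first layer, apply the induction hypothesis to $B_{22}$ and set $z_1=0$. Otherwise, let $\xi_1,\dots,\xi_r$ be the loop vectors on the first layer, in cyclic order.

Fix $t$ and an index $i$ with $\xi_{t+1}(i)\ne0$, and put $\xi=\xi_t/\xi_{t+1}(i)$. Consider the vector $\xi_{t+1}(i)e_*$, followed by the loop vectors strictly between $\xi_t$ and $\xi_{t+1}$. This is a loop of $B^{\xi,i}$. Indeed, its first vector sends $B_{21}\xi_t$ into the other layers, and index $*$ receives what index $i$ received in the original loop. The same holds when there are no vectors in between.

By induction, $B^{\xi,i}$ has a root $(z_*,y^{t,i})$ of norm at most $\sigma$. By (8),
$$\big|\big(Q(y^{t,i})\xi_t\big)_i\big|\ge|\xi_{t+1}(i)|/\sigma. \tag{9}$$

*Step 2: keep only a few points.* For fixed $t$, the vectors $Q(y^{t,i})\xi_t$ span at most $h$ dimensions. Keep only the points $y^{t,i}$ that give a spanner of these vectors. Over all $t$, this leaves points $y^1,\dots,y^\nu$ with $\nu\le hm$.

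Let $\bar P=\max_s|P(y^s)|$, taken entrywise. The spanner property, (9), and $|Q(y^s)|\le2\bar P$ give
$$|\xi_{t+1}|/\sigma\le4h\,\bar P|\xi_t|.$$
Summing over $t$ yields $\rho(\bar P)\ge1/(4h\sigma)$.

*Step 3: merge them into one point.* Put $y(\zeta)=\delta\sum_s\zeta_sy^s$, with the $\zeta_s$ independent and uniform on the unit circle. Let $f$ be an entry of $P$, and fix $s$. Apply P1 with $x=0$ to each variable other than $\zeta_s$, and then with $x=1/\delta$ to $\zeta_s$. This gives
$$\mathbb E\ln|f(y(\zeta))|\ge\ln|f(y^s)|-1. \tag{10}$$

By Kingman's theorem [23], $\ln\rho$ is a convex function of the logarithms of the positive entries of a nonnegative matrix. The spectral radius is also monotone and homogeneous. A subgradient at $\bar P$ is therefore a probability distribution $\pi$ on the positive entries of $\bar P$, and
$$\ln\rho\big(|P(y(\zeta))|\big)\ge\ln\rho(\bar P)+\Phi(\zeta),\qquad \Phi(\zeta)=\sum_{i,i'}\pi_{ii'}\ln\frac{|P_{ii'}(y(\zeta))|}{\bar P_{ii'}} .$$

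By (10), $\mathbb E\Phi\ge-1$. Applying P1 with $|x|=1$ in each variable gives $\Phi\le\mathbb E\Phi+\nu\delta$ everywhere. Markov's inequality then shows that $\Phi\ge-2$ with probability at least $1/(1+\nu\delta)$.

We sample until $\rho(|P(y)|)\ge e^{-2}\rho(\bar P)$. Since $|q(y)|\le\frac32$, this point satisfies
$$\rho(|Q(y)|)\ge\frac1{6e^2h\sigma}\ge\frac1{45h\sigma}.$$

*Step 4: close the first layer.* Lemma 4 gives a root $z_1$ of $Q(y)$ with $\|z_1\|_\infty\le135h^8\sigma$. By (7), $(z_1,y)$ is a root of $B$, and its norm is at most $\beta\sigma=\beta^J$.

Each call makes at most $mn$ recursive calls and does polynomial additional work. This proves the time bound. ∎

To prove Lemma 2, apply Lemma 3. If it returns a loop, apply Lemma 5 to $B/\lambda$ with $m=k^2L^3$, and divide the resulting root by $\lambda$. This gives a root of $B$ of norm at most $\gamma/\Lambda$, where $\gamma=3kL\beta^L=(2kL)^{O(L)}$. ∎
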